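\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\del}{\partial}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sech}{sech}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1: #2}\par\nopagebreak}

\title[Phase turbulence on exponentially large domains]{Persistence of phase turbulence in the complex Ginzburg--Landau equation on exponentially large domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the one-dimensional cubic complex Ginzburg--Landau equation within distance $\eps^2$ of the Benjamin--Feir line. We prove that weakly modulated solutions never develop a defect if their period is at most $\exp(c\eps^{-2})$. Previously this was known for periods up to order $\eps^{-37/32}$, along part of the line. Without periodicity or decay, we exclude defects up to time $\exp(c\eps^{-2})$. The proof shows, by induction on scales, that local averages of the phase approximately obey the Hopf--Lax formula, in spite of the negative phase diffusion.
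\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the complex Ginzburg--Landau equation
\begin{equation}\label{eq:cgl}
\del_t W = W + (1+i\alpha)W_{xx} - (1+i\beta)|W|^2W, \qquad x\in\R,\ t>0,
\end{equation}
with real parameters near the Benjamin--Feir line $1+\alpha\beta=0$. When $1+\alpha\beta=-\eps^2$, the homogeneous oscillation $e^{-i\beta t}$ is linearly unstable to all wavenumbers $p$ with $0<p^2<2\eps^2/(1+\alpha^2)$. For small $\eps$, simulations show a disordered phase and a modulus which stays close to $1$. This regime is called \emph{phase turbulence}. It is distinguished by the absence of \emph{defects}, that is, of zeros of $W$.

We will prove that defects remain absent for all time on domains whose size is exponential in the inverse distance to the Benjamin--Feir line.

\begin{theorem}[Main Theorem]\label{th:main}
Given $\Lambda\geq1$, there are constants $c>0$ and $C$, depending only on $\Lambda$, with the following property. Let $\Lambda^{-1}\leq|\alpha|\leq\Lambda$ and $|1+\alpha\beta|\leq\eps^2$, where $0<\eps\leq c$. Let $W$ be the solution of \eqref{eq:cgl} with initial datum $W_0\in C^1(\R;\mathbb C)$ satisfying
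\[ \delta := \norm{|W_0|-1}_\infty+\norm{W_0'}_\infty \leq c\eps. \]
Let $L$ be a period of $W_0$, with $L=\infty$ if there is none, and put
\[ \Theta(t) := \log\big(2+\min\{\eps^4t,\eps L\}\big). \]
Then at every time for which $\Theta(t)\leq c\eps^{-2}$,
\begin{equation}\label{eq:main}
\norm{|W(t)|-1}_\infty+\norm{W_x(t)}_\infty \leq C\big(\delta+\eps^3\Theta(t)\big)\leq\tfrac12 .
\end{equation}
In particular, there is no defect before time $\exp(c\eps^{-2})$.

If $L\leq\exp(c\eps^{-2})$, there is no defect at any time. In this case, with $n$ the winding number of $W_0$,
\begin{equation}\label{eq:mean}
\limsup_{T\to\infty}\frac1{TL}\int_0^T\!\!\int_0^L\Big|\frac{W_x}{W}-\frac{2\pi in}{L}\Big|^2dx\,dt\leq C\eps^6 .
\end{equation}
\end{theorem}

The theorem allows a winding number of order $\eps L$. The bound \eqref{eq:mean} is independent of $L$, and it has the size predicted by the formal reduction of \eqref{eq:cgl} to the Kuramoto--Sivashinsky equation \cite{kt}.

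How far phase turbulence survives in large systems has been debated since the simulations of Shraiman, Pumir, van Saarloos, Hohenberg, Chat\'e and Holen \cite{sp}. Egolf and Greenside \cite{eg} found a smooth crossover to defect turbulence rather than a sharp transition, while Brusch et al.\ \cite{br} related the onset of defects to a bifurcation of modulated waves. See \cite{ak} for a survey.

To our knowledge, the best rigorous result is that of van Baalen \cite{vb}. For $\alpha^2<1/2$ and data close to a constant, he excluded defects for all time when $L\leq C\eps^{-37/32}$, and he justified the Kuramoto--Sivashinsky approximation on a finite time interval. Such a domain carries at most $C\eps^{-5/32}$ unstable modes. Theorem~\ref{th:main} allows exponentially many, and it applies near every point of the Benjamin--Feir line. It does not decide what happens when both $L$ and $t$ exceed $\exp(c\eps^{-2})$, and we do not prove that this threshold is optimal.

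The obstacle is that the phase satisfies no maximum principle, and global energy bounds lose powers of $L$. The same difficulty is well known for the Kuramoto--Sivashinsky equation \cite{cees,go,o,gjo}. Giacomelli and Otto \cite{go} showed that its solutions resemble entropy solutions of Burgers' equation at large scales. They relied on the theorem of De Lellis, Otto and Westdickenberg \cite{dow} that one entropy inequality selects the viscosity solution. Section~\ref{sec:limit} is a local version of these arguments. The closest work in method is that of Zhang \cite{z}, who combines Hopf--Lax comparison with local energy estimates to bound Kuramoto--Sivashinsky solutions with $L^2(\R)$ data by $C(1+\log t)^{13}$. Such bounds do not transfer to \eqref{eq:cgl} by approximation, because errors may grow exponentially in time. We therefore work with the full system.

A suitably normalized phase $h$ solves $h_t+\frac12h_x^2=0$, up to terms which include a diffusion of the wrong sign and a coupling to the modulus. We compare local averages of $h$ with the Hopf--Lax semigroup. The upper bound comes from an energy estimate, in which the coercive term $h_x^2$ absorbs the other terms. A diffusion of arbitrary sign is absorbed in a similar way, at small scales and for superquadratic Hamiltonians, in \cite{sv}.

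The lower bound is proved by compactness and induction on scales, in the manner of Avellaneda and Lin \cite{al}. It only has to be checked where a parabola touches the averaged phase from below. Near such a point, the inequality at the preceding scale controls the solution in a moving frame, whatever its size elsewhere. The induction reaches the length scale $\eps^{-1}$, where the error is $O(\eps^6)$ per unit time. An error of this size changes the slope of $h$ by $O(\eps^3)$ per dyadic scale. All the estimates hold as long as the slope is at most $\eps$, which leaves room for $c\eps^{-2}$ dyadic scales.

Section~\ref{sec:energy} contains the phase equation and its energy inequalities, and Section~\ref{sec:upper} the upper Hopf--Lax bound. Section~\ref{sec:limit} treats a limiting scalar equation, which is used in Section~\ref{sec:lower} to obtain the lower bound. The Main Theorem is proved in Section~\ref{sec:main}.

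Constants $c$ and $C$ may change at each occurrence. They depend only on $\Lambda$ unless a subscript indicates otherwise.

\section{The phase equation and its energy inequalities}\label{sec:energy}

As long as $W$ does not vanish, write $W=e^{-i\beta t}e^{a+i\phi}$. Then $z=a+i\phi$ satisfies
\[ z_t=(1+i\alpha)(z_{xx}+z_x^2)-(1+i\beta)(e^{2a}-1). \]
Define
\[ \nu=1+\alpha\beta,\qquad \kappa=2(\alpha-\beta),\qquad h=\kappa(\phi-\beta a),\qquad u=h_x,\qquad w=a_x . \]
Taking real and imaginary parts, and substituting $\phi_x=u/\kappa+\beta w$, we obtain
\begin{equation}\label{eq:system}
\begin{aligned}
h_t+\tfrac12u^2&=\nu u_x+c_1w_x+w\,\ell(u,w),\\
a_t&=c_2w_x-c_3u_x+Q(u,w)-(e^{2a}-1).
\end{aligned}
\end{equation}
Here $\ell$ is a linear form and $Q$ is a quadratic form, both with bounded coefficients, and
\[ c_1=\alpha\kappa(1+\beta^2),\qquad c_2=2-\nu,\qquad c_3=\alpha/\kappa . \]
Since $\alpha\kappa=2(1+\alpha^2-\nu)$, these three numbers lie in $[C^{-1},C]$. Note also that $|u|+|w|$ is comparable to $|W_x/W|$.

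Until the final proof, we work under the assumption
\begin{equation}\label{eq:apriori}
|\nu|\leq\eps^2,\qquad U:=\sup_{\R\times[0,T]}\big(|u|+|w|+|a|\big)\leq\eps ,
\end{equation}
and all times belong to $[0,T]$. By parabolic regularity, all derivatives of $u$ and $a$ are bounded away from $t=0$. This justifies the computations below, whose integrated forms extend to $t=0$ by dominated convergence.

For $|k|\leq\eps$, the \emph{frame of speed $k$} is defined by
\begin{equation}\label{eq:frame}
g(x,t)=h(x+kt,t)-kx-\tfrac12k^2t,\qquad v=g_x ,
\end{equation}
with $a$, $w$ and $u=k+v$ also evaluated at $(x+kt,t)$. In this frame
\begin{equation}\label{eq:moving}
\begin{aligned}
g_t+\tfrac12v^2&=\nu v_x+c_1w_x+w\,\ell(u,w),\\
a_t&=c_2w_x-c_3v_x+kw+Q(u,w)-(e^{2a}-1).
\end{aligned}
\end{equation}

The letter $\mu$ denotes an inverse length. We call $\mu$ \emph{admissible} if $K\eps\leq\mu\leq\mu_0$, where $K$ is large and $\mu_0$ is small. These two constants are fixed in Section~\ref{sec:lower}. No constant in this section or the next changes when $K$ is increased or $\mu_0$ is decreased.

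A \emph{$\mu$-weight} is a positive integrable function $\omega(x)$ with $|\omega'|\leq\mu\omega$ and $|\omega''|\leq\mu^2\omega$. We write $\av f=\int\omega f\,dx$.

The first lemma recovers dissipation of the phase from its coupling to the damped modulus. We state a linear form as well, because it will be applied to the differentiated system.

\begin{lemma}[Energy Inequality]\label{th:energy}
There is a constant $M$ such that, for admissible $\mu$, the quantities
\[ E=\tfrac12(c_3v^2+c_1w^2)-M\mu^2vw,\qquad D=w^2+w_x^2+\mu^2v_x^2 \]
have the following properties. The form $E$ is comparable to $v^2+w^2$. If
\begin{align*}
v_t&=\del_x(\nu v_x+c_1w_x+F_1)+F_0,\\
w_t&=\del_x(c_2w_x-c_3v_x+F_3)-2w+F_2,
\end{align*}
then for every $\mu$-weight
\begin{equation}\label{eq:linear}
\ddt\av E+c\av D\leq C\av{\mu^4v^2+\mu^{-2}F_1^2+F_2^2+F_3^2}+\av{(c_3v-M\mu^2w)F_0}.
\end{equation}
For the solution of \eqref{eq:moving}, in any frame of speed $|k|\leq\eps$,
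\begin{equation}\label{eq:energy}
\ddt\av E+c\av D\leq C\av{\mu^4v^2+\mu|v|^3}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that all $F_j$ vanish. Upon integrating by parts, the terms in $v_xw_x$ cancel, and
\begin{align*}
\frac12\ddt\av{c_3v^2+c_1w^2}
&=-c_1\av{2w^2+c_2w_x^2}-c_1c_2\int\omega'ww_x\\
&\qquad-c_3\nu\int(\omega v)_xv_x+c_1c_3\int(2\omega'v_x+\omega''v)w\\
&\leq-c\av{w^2+w_x^2}+C_1\av{\mu^2v_x^2+\mu^4v^2}.
\end{align*}
Similarly,
\begin{align*}
\ddt\av{vw}&=-\int(\omega w)_x(\nu v_x+c_1w_x)-\int(\omega v)_x(c_2w_x-c_3v_x)-2\av{vw}\\
&\geq\frac{c_3}2\av{v_x^2}-C\av{\mu^2v^2+w^2+w_x^2}-2\av{|vw|}.
\end{align*}
Take $M=2(C_1+1)/c_3$, and subtract $M\mu^2$ times the second inequality from the first. The term $2M\mu^2|vw|$ is at most a small multiple of $w^2$ plus $C\mu^4v^2$. For $\mu_0$ small this gives \eqref{eq:linear} without forcing, as well as the comparability of $E$.

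The forcing $F_0$ contributes the last term of \eqref{eq:linear}. After one integration by parts, the others contribute at most
\[ C\big\langle(D^{1/2}+\mu^2|v|)(\mu^{-1}|F_1|+|F_2|+|F_3|)\big\rangle . \]
Young's inequality completes the proof of \eqref{eq:linear}.

The $x$-derivative of \eqref{eq:moving} has the required form, with $F_3=0$ and
\[ F_0=-vv_x,\qquad F_1=w\,\ell(u,w),\qquad F_2=kw_x+\del_xQ(u,w)-2(e^{2a}-1)w . \]
By \eqref{eq:apriori}, $\mu^{-2}F_1^2+F_2^2\leq C(\eps/\mu)^2D$, and
\[ \av{(c_3v-M\mu^2w)F_0}\leq\frac{c_3}3\int\omega'v^3+C\mu\eps\av D . \]
The multiples of $\av D$ are absorbed when $K$ is large.
\end{proof}

At length $\mu^{-1}$, the natural sizes of time, $v$ and $w$ are $\mu^{-4}$, $\mu^3$ and $\mu^5$. In these units, a space-time $L^2$ bound controls the local energy.

\begin{lemma}[Local Energy Bound]\label{th:local}
Let $\mu$ be admissible, $|k|\leq\eps$, $x_0\in\R$ and $t_0\geq\mu^{-4}$. In the frame of speed $k$, define
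\begin{equation}\label{eq:natural}
(V,Z)(X,s)=(\mu^{-3}v,\mu^{-5}w)(x_0+X/\mu,\,t_0+s/\mu^4),
\end{equation}
and let $B=\int_{-1}^0\int_\R e^{-|X|/3}(V^2+\mu^4Z^2)$. Then
\[ \sup_{-1/2\leq s\leq0}\int_{-1}^1(V^2+\mu^4Z^2)+\int_{-1/2}^0\int_{-1}^1(V_X^2+Z^2)\leq C(B+B^3). \]
\end{lemma}

\begin{proof}
Let $\chi=(1+s)^2\sech X$ on $\R\times[-1,0]$, and
\[ Y=\sup_s\int\chi(V^2+\mu^4Z^2)+\iint\chi(V_X^2+Z^2). \]
Rescale \eqref{eq:energy} with the weight $\sech X$, multiply by $(1+s)^2$ and integrate. This gives $Y\leq CB+C\iint\chi|V|^3<\infty$. The function $f=\chi^{1/2}V$ satisfies
\[ \iint f^6\leq\sup_s\norm{f}_{L^2}^4\iint f_X^2\leq CY^3 . \]
By H\"older's inequality,
\[ \iint\chi|V|^3\leq\Big(\iint\chi^{1/3}V^2\Big)^{3/4}\Big(\iint f^6\Big)^{1/4}\leq CB^{3/4}Y^{3/4}. \]
Hence $Y\leq C(B+B^3)$.
\end{proof}

We will also need to pass from local energy to pointwise bounds. In the original frame, put
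\[ m_\mu(t)^2=\sup_{x_0}\ \mu\int_{|x-x_0|\leq1/\mu}(u^2+w^2)(x,t)\,dx . \]

\begin{lemma}\label{th:pointwise}
If $\mu$ is admissible, $\mu^3\geq U$ and $t\geq\mu^{-4}$, then
\[ \norm{u(t)}_\infty^2+\norm{w(t)}_\infty^2\leq CU\,m_\mu(t),\qquad m_\mu(t)\leq Ce^{C\mu^4t}\delta . \]
\end{lemma}

\begin{proof}
Take $k=0$ and $\omega=\mu\sech(\mu(x-x_0))$. Since $|u|\leq\mu^3$, the right side of \eqref{eq:energy} is at most $C\mu^4\av E$. Gronwall's inequality gives the second claim. Integrating in time, we also get
\begin{equation}\label{eq:Dbound}
\int_{t-\mu^{-4}}^t\av D\leq CU^2 .
\end{equation}

The pair $(u_x,w_x)$ solves the linear system of Lemma~\ref{th:energy} with $F_0=F_2=0$ and
\[ F_1=\del_x\big(w\,\ell(u,w)-\tfrac12u^2\big),\qquad F_3=\del_xQ(u,w)-2(e^{2a}-1)w . \]
Both are bounded by $C\mu^3(|u_x|+|w|+|w_x|)$. If $E_1$ is the energy of this pair, then $E_1\leq C\mu^{-2}D$, and \eqref{eq:linear} gives $\ddt\av{E_1}\leq C\mu^2\av D$. Integrate from $s$ to $t$, average over $s\in[t-\mu^{-4},t]$, and use \eqref{eq:Dbound}. The result is $\av{E_1}(t)\leq C\mu^2U^2$.

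On an interval of length $2/\mu$ we have $\sup f^2\leq C\mu\norm f_{L^2}^2+C\norm f_{L^2}\norm{f_x}_{L^2}$. Apply this to $u$ and $w$, and note that $m_\mu\leq CU$.
\end{proof}

\section{The first Hopf--Lax inequality}\label{sec:upper}

We now bound averages of $h$ from above in terms of the Hopf--Lax semigroup
\[ S_\sigma f(x)=\inf_y\Big\{f(y)+\frac{|x-y|^2}{2\sigma}\Big\}. \]
This semigroup preserves order, commutes with adding constants, and does not increase Lipschitz constants. If $\pi$ is a centered probability measure with variance $\varsigma$, expanding the square shows that
\begin{equation}\label{eq:jensen}
S_\sigma(\pi*f)\geq S_\sigma f-\frac{\varsigma}{2\sigma},\qquad \pi*S_\sigma f\leq S_\sigma f+\frac{\varsigma}{2\sigma}.
\end{equation}
For $g$ as in \eqref{eq:frame},
\[ [S_\sigma g(t)](x)=[S_\sigma h(t)]\big(x+k(t+\sigma)\big)-kx-\tfrac12k^2(t+\sigma). \]
Thus an inequality between two such expressions with the same value of $t+\sigma$ holds in all frames or in none. The same is true after convolution with an even probability density.

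Our averaging kernel $\rho$ is the convolution of three copies of $\frac12e^{-|x|}$, and $\rho_R=R^{-1}\rho(\cdot/R)$. It has variance $6$. Putting one derivative on each factor shows that $|\rho_R^{(j)}|\leq R^{-j}\rho_R$ for $j\leq3$. Moreover $\hat\rho(\xi)=(1+\xi^2)^{-3}$ and $\frac{1+\xi^2}{1+4\xi^2}=\frac14+\frac34\frac1{1+4\xi^2}$. Therefore
\begin{equation}\label{eq:doubling}
\rho_{2R}=\pi_R*\rho_R
\end{equation}
for an even probability measure $\pi_R$ with variance $18R^2$.

\begin{proposition}[First Hopf--Lax Inequality]\label{th:upper}
Let $\mu$ be admissible, $R\geq1/\mu$ and $s<t$. In every frame of speed $|k|\leq\eps$,
\begin{equation}\label{eq:coercive}
\rho_R*g(t)-\rho_R*g(s)+\frac14\int_s^t\rho_R*(v^2+w^2)\leq C\mu^6(t-s)+C\mu^2 .
\end{equation}
Consequently $H=\rho_R*h$ satisfies
\begin{equation}\label{eq:upper}
H(t)\leq S_{t-s}H(s)+C\mu^6(t-s)+C\mu^2 .
\end{equation}
\end{proposition}

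The terms of \eqref{eq:moving} which are linear in $w$ are too large to be estimated directly. We remove them with the equation for $a$.

\begin{proof}
Let $\omega$ be a translate of $\rho_R$, and put $\psi=c_1\omega''-\ell(k,0)\omega'$. Then
\[ \int\psi=0,\qquad|\psi|\leq C\mu^2\omega,\qquad|\psi'|\leq C\mu^3\omega . \]
Since $w=a_x$, the first equation of \eqref{eq:moving} gives
\[ \ddt\av g=-\frac12\av{v^2}-\nu\int\omega'v+\av{w\,\ell(v,w)}+\int\psi a . \]
The second equation gives
\begin{align*}
\ddt\int\psi a+2\int\psi a&=-\int\psi'(c_2w-c_3v)+\int\psi\big(kw+Q(u,w)-Q(k,0)\big)\\
&\qquad-\int\psi(e^{2a}-1-2a)\\
&\leq C\mu^3\av{|v|+|w|}+C\mu^2\av{a^2}.
\end{align*}
Combining the two, and using Young's inequality,
\[ \ddt\Big(\av g+\frac12\int\psi a\Big)\leq-\frac38\av{v^2}+C\av{w^2}+C\mu^2\av{a^2}+C\mu^6 . \]

Next test the equation for $a$ against $\omega a$. As $|kw+Q|\leq C\mu^2$ and $a(e^{2a}-1)\geq\frac32a^2$, we obtain
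\[ \ddt\av{a^2}\leq-\av{a^2}+C\av{v^2+w^2}+C\mu^4 . \]
Finally, \eqref{eq:energy} implies $\ddt\av E\leq-c\av{w^2}+C\mu^2\av{v^2}$. Define
\[ \Phi=\av g+\frac12\int\psi a+M_1\mu^2\av{a^2}+M_2\av E . \]
Choosing $M_1$ large, then $M_2$ large, then $\mu_0$ small, we get $\Phi'\leq-\frac14\av{v^2+w^2}+C\mu^6$. Since $|\Phi-\av g|\leq C\mu^2$ by \eqref{eq:apriori}, this proves \eqref{eq:coercive}.

In the original frame, \eqref{eq:coercive} implies
\[ H(y+k(t-s),t)\leq H(y,s)+\tfrac12k^2(t-s)+C\mu^6(t-s)+C\mu^2 \]
for $|k|\leq\eps$. This extends to $|k|>\eps$, because $\Lip H(t)\leq\eps$ and $\frac12\eps^2+\eps(|k|-\eps)\leq\frac12k^2$. That is \eqref{eq:upper}.
\end{proof}

\section{The limit of vanishing hyperviscosity}\label{sec:limit}

In the natural units, the system \eqref{eq:moving} will converge to the scalar equation
\begin{equation}\label{eq:hyper}
h_t+\tfrac12u^2+\gamma h_{xxxx}=0,\qquad u=h_x .
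\end{equation}
In this section only, $h$ denotes a smooth solution of \eqref{eq:hyper} with $0<\gamma\leq1$. We show that, for small $\gamma$, it cannot fall far below the Hopf--Lax solution. The arguments follow \cite{go,dow}. We give the details because we have only a local $L^2$ bound on $u$ to start from.

Let $\Omega_r=(-r,r)\times(-1-r,0]$ for $1\leq r\leq2$. Let $\chi$ be a smooth function vanishing near the parabolic boundary of $\Omega_r$, let $\zeta$ be smooth, and put $g=h-\zeta$. Multiply $u_t+uu_x+\gamma u_{xxxx}=0$ by $\chi gu$, integrate over $\Omega_r$, and use \eqref{eq:hyper} to express $g_t$. The result is
\begin{equation}\label{eq:quartic}
\iint\chi\Big(\frac{u^4}{12}-\zeta_t\frac{u^2}2-\zeta_x\frac{u^3}3\Big)
=\int_{t=0}\chi g\frac{u^2}2-\iint g\Big(\chi_t\frac{u^2}2+\chi_x\frac{u^3}3\Big)+\gamma\iint Pu_{xx},
\end{equation}
where $P=(\chi gu)_{xx}-\frac12(\chi u^2)_x$. On the interval $(-r,r)$, the Gagliardo--Nirenberg inequalities give $\norm{\del_x^ig\,\del_x^jg}_{L^2}\leq C\norm g_{L^\infty}\norm g_{H^3}$ for $i+j\leq3$. Substituting $u=g_x+\zeta_x$, we find at each time
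\begin{equation}\label{eq:P}
\norm P_{L^2}\leq C\norm\chi_{C^2}\big(\norm g_{L^\infty}\norm g_{H^3}+\norm{\zeta_x}_{C^2}\norm g_{H^2}+\norm{\zeta_x}_{C^2}^2\big).
\end{equation}

\begin{lemma}\label{th:L4}
If $h$ is smooth on $\overline{\Omega_2}$ and $\iint_{\Omega_2}u^2\leq B$ with $B\geq1$, then
\[ \sup_{-2\leq t\leq0}\int_{-1}^1u^2+\iint_{\Omega_1}(u^4+\gamma u_{xx}^2)\leq CB^{12}. \]
\end{lemma}

\begin{proof}
Put
\[ \E(r)=B^2+\sup_{-1-r\leq t\leq0}\int_{-r}^ru^2+\gamma\iint_{\Omega_r}u_{xx}^2,\qquad Y(r)=1+\iint_{\Omega_r}u^4 . \]
For $r<r'$, let $\chi$ be a standard cutoff in $\Omega_{r'}$ which equals $1$ on $\Omega_r$. Integration by parts and Young's inequality give
\[ \int(\chi^4u)_{xx}u_{xx}\geq\frac12\int\chi^4u_{xx}^2-\frac{C}{(r'-r)^4}\int_{-r'}^{r'}u^2 . \]
Also $\iint_{\Omega_{r'}}|u|^3\leq B^{1/2}Y(r')^{1/2}$. Testing the equation for $u$ against $\chi^4u$ therefore yields
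\begin{equation}\label{eq:EY}
\E(r)\leq C(r'-r)^{-4}B^2Y(r')^{1/2}.
\end{equation}

Fix $\theta\in C_c^\infty(-1,1)$ with integral one. By \eqref{eq:hyper}, $\int\theta h\,dx$ varies by at most $CB$ in time. So there is a constant $\zeta$ such that $|h-\zeta|\leq C\E(r')^{1/2}$ on $\Omega_{r'}$. With this $\zeta$, \eqref{eq:quartic} and \eqref{eq:P} give
\[ Y(r)\leq C(r'-r)^{-2}\E(r')^{1/2}\big(\E(r')+B^{1/2}Y(r')^{1/2}\big). \]
Combining this with \eqref{eq:EY} through an intermediate radius, we obtain
\[ Y(r)\leq C(r'-r)^{-8}B^3Y(r')^{3/4}\leq\tfrac12Y(r')+C(r'-r)^{-32}B^{12}. \]
Iterate along radii increasing from $3/2$ to $2$, with gaps in geometric progression of ratio $2^{-1/64}$. This gives $Y(3/2)\leq CB^{12}$, and \eqref{eq:EY} then bounds $\E(1)$.
\end{proof}

The next statement rules out the configuration that would arise if the induction of Section~\ref{sec:lower} failed.

\begin{proposition}\label{th:exclusion}
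For every $C_0$ there is $\gamma_0>0$ such that, if $\gamma\leq\gamma_0$, no smooth solution of \eqref{eq:hyper} on $\R\times[-3,0]$ with polynomial growth satisfies, for all $x$ and $t$,
\begin{gather}
\int_{-3}^0\int_{x-2}^{x+2}u^2\leq C_0(1+x^2),\qquad |F(0,t)|\leq C_0, \label{eq:bounds}\\
F(0,0)=0,\qquad F(x,0)\geq-\frac{x^2}2,\qquad F(x,-1)\geq7-\frac{x^2}4, \label{eq:bad}
\end{gather}
where $F=\rho*h$.
\end{proposition}

\begin{proof}
Suppose $h_n$ are such solutions, with $\gamma_n\to0$. Constants in this proof may depend on $C_0$ and on the compact set under consideration.

\step{1}{Strong convergence}
Translates of Lemma~\ref{th:L4} show that, on $\R\times[-2,0]$, the sequence $u_n$ is locally bounded in $L^\infty_tL^2_x\cap L^4$, and $\gamma_n^{1/2}\del_x^2u_n$ is locally bounded in $L^2$. By interpolation, $\gamma_n^{1/2}\del_xu_n\to0$ in $L^2_{\rm loc}$. The bounds grow polynomially in $x$, so \eqref{eq:bounds} gives $|h_n|\leq C(1+|x|)^{13}$ on the whole strip.

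Since $\del_th_n$ is locally bounded in $L^2_tH^{-1}_x$, a subsequence converges locally uniformly on $\R\times[-2,0]$ to a function $h$. By dominated convergence, $h$ satisfies \eqref{eq:bad}. Let $u$, $p_2$, $p_3$ be weak limits of $u_n$, $u_n^2$, $u_n^3$ in $L^4_{\rm loc}$, $L^2_{\rm loc}$, $L^{4/3}_{\rm loc}$. Then $h_x=u$ and $h_t=-p_2/2$.

Take $\chi\geq0$ supported in the interior of a translate of $\Omega_1$, and let $\zeta$ be a mollification of $h$. Apply \eqref{eq:quartic} to $h_n$. By \eqref{eq:P} and the bounds above, the limit superior of the absolute value of the right side is at most $C_\chi\norm{h-\zeta}_{L^\infty}$. Now remove the mollification, so that $\zeta\to h$ uniformly, $\zeta_x\to u$ in $L^4$ and $\zeta_t\to-p_2/2$ in $L^2$. We find
\[ \lim_n\iint\chi u_n^4=\iint\chi(4up_3-3p_2^2). \]
Expanding the fourth power,
\[ \lim_n\iint\chi(u_n-u)^4=-3\iint\chi(p_2-u^2)^2\leq0 . \]
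Thus $u_n\to u$ in $L^4_{\rm loc}$. Using $uu_{xxxx}=(uu_{xx})_{xx}-2(u_xu_{xx})_x+u_{xx}^2$ for the $u_n$, we conclude that
\begin{equation}\label{eq:entropy}
h_t+\frac{u^2}2=0,\qquad\del_t\frac{u^2}2+\del_x\frac{u^3}3\leq0
\end{equation}
in distributions on $\R\times(-2,0)$.

\step{2}{The limit is a viscosity supersolution}
Suppose $\zeta$ is smooth, $h-\zeta$ has an interior local minimum, and $\zeta_t+\frac12\zeta_x^2=-b<0$ at that point. We may assume that the minimum is strict and equal to zero. A change of frame preserves \eqref{eq:entropy}, so we may also assume that $\zeta_x=0$ there.

For small $s>0$, let $\varphi=(s-h+\zeta)_+$ near the point and $\varphi=0$ elsewhere. This function has compact support, $\varphi_t\in L^2$ and $\varphi_x\in L^4$. It may therefore be used as a test function in \eqref{eq:entropy}, which gives
\[ 0\leq\iint\Big(\varphi_t\frac{u^2}2+\varphi_x\frac{u^3}3\Big)=\iint_{\{\varphi>0\}}\Big(-\frac{u^4}{12}+\zeta_t\frac{u^2}2+\zeta_x\frac{u^3}3\Big). \]
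For $s$ small the last integrand is at most $-u^4/24-bu^2/4$. Hence $u=0$ almost everywhere on the nonempty open set $\{\varphi>0\}$. But then $0=\iint\varphi_t=\iint_{\{\varphi>0\}}\zeta_t<0$. So there is no such minimum.

\step{3}{Comparison with a parabola}
By Jensen's inequality, mollifications of $h$ are classical subsolutions of the first equation in \eqref{eq:entropy}. Integrating along segments, we get $h(t)\leq S_{t-s}h(s)$. Averaging against $\rho$ gives
\[ F(y,t)\leq h(x,s)+\frac{|x-y|^2+6}{2(t-s)},\qquad-2\leq s<t\leq0 . \]
Use this with $t=-1$ and with $t=0$, insert \eqref{eq:bad}, and optimize in $y$. We obtain
\[ h(x,-2)\geq4-\frac{x^2}6,\qquad h(x,s)\geq-\frac{x^2}{2(1-s)}-\frac3{|s|}\quad(-2\leq s<0). \]

For $0<\theta<1$ and $b>0$, let
\[ \zeta(x,t)=4-\frac{x^2}{2(\theta-t)}-\frac b{t^2}. \]
Then $\zeta_t+\frac12\zeta_x^2=2b/t^3<0$. The difference $h-\zeta$ is positive at $t=-2$, and tends to $+\infty$ as $|x|\to\infty$ or $t\to0$. By Step 2 it has no interior minimum, so it is nonnegative. Let $b\to0$, then $\theta\to1$ and $t\to0$, to find $h(x,0)\geq4-x^2/2$. This gives $F(0,0)\geq1$, which contradicts \eqref{eq:bad}.
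\end{proof}

\section{The second Hopf--Lax inequality}\label{sec:lower}

We return to the solution of \eqref{eq:system}. Given $N\geq1$, associate to each $\mu$ a length, a time, a height and an averaged phase:
\[ R_\mu=N\mu^{-1},\qquad\tau_\mu=N\mu^{-4},\qquad d_\mu=R_\mu^2/\tau_\mu=N\mu^2,\qquad H_\mu=\rho_{R_\mu}*h . \]
In these units the effective hyperviscosity is of order $N^{-3}$. We call $\mu$ a \emph{dyadic scale} if it is admissible and of the form $2^{-j}\mu_0$.

\begin{proposition}[Second Hopf--Lax Inequality]\label{th:lower}
The constants $N$, $K$ and $\mu_0$ can be chosen, depending only on $\Lambda$, so that for $\eps$ small and every dyadic scale $\mu$,
\begin{equation}\label{eq:lower}
S_{\tau_\mu}H_\mu(t)\geq S_{2\tau_\mu}H_\mu(t-\tau_\mu)-7d_\mu\qquad\text{whenever }6\tau_\mu\leq t\leq T .
\end{equation}
\end{proposition}

\begin{proof}
The main point is that \eqref{eq:lower} passes from $2\mu$ to $\mu$. Suppose that both are admissible, and that \eqref{eq:lower} holds for $2\mu$ but fails for $\mu$ at a point $(x_0,t_0)$. We drop the subscript $\mu$. The constants in Steps 1 and 2 are independent of $N$, $K$ and $\mu_0$.

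\step{1}{Choosing the frame}
Let $y_0$ attain the infimum defining $[S_\tau H(t_0)](x_0)$. Then $k:=(x_0-y_0)/\tau$ equals $H_x(y_0,t_0)$, so $|k|\leq\eps$. For $-6\leq t\leq0$ define
\[ \tilde h(x,t)=\frac1d\Big[h(y_0+Rx+k\tau t,\,t_0+\tau t)-kRx-\tfrac12k^2\tau t-H(y_0,t_0)\Big], \]
and put $F=\rho*\tilde h$ and $f=\rho_{1/2}*\tilde h$. The choice of $y_0$ means that $[S_1F(0)](0)=F(0,0)=0$. The failure of \eqref{eq:lower} means that $[S_2F(-1)](0)>7$. Hence $F$ satisfies \eqref{eq:bad}.

Proposition~\ref{th:upper}, applied with $\mu$ and with $2\mu$, gives
\begin{equation}\label{eq:scaledupper}
F(t)\leq S_{t-s}F(s)+C,\qquad f(t)\leq S_{t-s}f(s)+C,\qquad-5\leq s<t\leq0 .
\end{equation}
The hypothesis at $2\mu$ reads $S_{1/16}f(t)\geq S_{1/8}f(t-\frac1{16})-28$, and it is available for $t\geq-5$. Applying it $80$ times,
\begin{equation}\label{eq:scaledlower}
S_{1/16}f(0)\geq S_{81/16}f(-5)-C .
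\end{equation}

\step{2}{Bounds near the contact point}
By \eqref{eq:jensen} and \eqref{eq:doubling}, $[S_{1/16}f(0)](0)\leq F(0,0)+C=C$. So \eqref{eq:scaledlower} provides a point $x_1$ with
\[ f(x_1,-5)\leq C-\tfrac8{81}x_1^2 . \]
Convolving the second inequality of \eqref{eq:scaledupper} with $\pi_{1/2}$ gives
\begin{equation}\label{eq:fromx1}
F(x,t)\leq f(x_1,-5)+\frac{|x-x_1|^2}{2(t+5)}+C,\qquad-4\leq t\leq0 .
\end{equation}
Take $t=0$ and $x=x_1/6$, and use $F(x,0)\geq-x^2/2$. This yields $f(x_1,-5)\geq-\frac1{12}x_1^2-C$. Since $\frac8{81}>\frac1{12}$, we conclude that $|x_1|\leq C$.

Now \eqref{eq:fromx1} bounds $F$ from above, and \eqref{eq:scaledupper} gives $F(x,t)\geq F(x,0)-C$. Therefore $|F(x,t)|\leq C(1+x^2)$ for $-4\leq t\leq0$. Insert this in \eqref{eq:coercive}, in the frame of speed $k$. With $w$ expressed in the new coordinates, we obtain
\begin{equation}\label{eq:L2}
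\int_{-4}^0\int_{x-2}^{x+2}\big(\tilde h_x^2+\mu^{-6}w^2\big)\leq C(1+x^2).
\end{equation}
In particular, $\tilde h$ satisfies \eqref{eq:bounds} with a constant $C_0$ depending only on $\Lambda$.

\step{3}{Passing to the scalar equation}
Fix $N$ so large that $\frac12c_1c_3N^{-3}\leq\gamma_0$ for all allowed parameters, where $\gamma_0$ is given by Proposition~\ref{th:exclusion} for this $C_0$. Suppose the situation above occurs however large $K$ and however small $\mu_0$ are taken. Then it occurs along a sequence of solutions with $\mu\to0$, $\eps/\mu\to0$, and $\alpha$, $\beta$ convergent.

Use the variables $X=Nx$ and $s=Nt$, and set $G=N\tilde h$. Then $V=G_X$ and $Z=\mu^{-5}w$ are the functions in \eqref{eq:natural}. By \eqref{eq:L2}, Lemma~\ref{th:local} applies with $B\leq C_N(1+X^2)$ around every point $(X,s)$ with $1-4N\leq s\leq0$. So on $\R\times[-\frac72N,0]$ we have local bounds, uniform along the sequence, for
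\[ V\in L^\infty_sL^2_X\cap L^2_sH^1_X,\qquad Z\in L^2 . \]
Since $|F(0,t)|\leq C$, we also get $|G|\leq C_N(1+|X|)^4$.

The first equation of \eqref{eq:moving}, and the derivative of the second, become
\begin{align*}
G_s+\tfrac12V^2&=c_1Z_X+\nu\mu^{-2}V_X+r_1,\\
2e^{2a}Z+c_3V_{XX}&=-\mu^4Z_s+c_2\mu^2Z_{XX}+k\mu Z_X+\del_Xr_2 .
\end{align*}
Here $r_1=\mu^{-1}\ell(u,w)Z$ and $r_2=\mu^{-4}(Q(u,w)-Q(k,0))$, so that
\[ |r_1|+|r_2|\leq C(\eps/\mu)(|V|+|Z|). \]
The first equation bounds $G_s$ locally in $L^2_sH^{-1}_X$. Along a subsequence, $G$ therefore converges locally uniformly, $V$ converges strongly in $L^2_{\rm loc}$ by interpolation, and $Z$ converges weakly. In the limit $2Z=-c_3V_{XX}$, and hence
\[ G_s+\tfrac12G_X^2+\tfrac12c_1c_3G_{XXXX}=0 . \]

The bounds on $V$ give $G_X^2\in L^3_{\rm loc}$. Interior $L^p$ estimates then show that $G_X$ is H\"older continuous, and Schauder estimates show that $G$ is smooth on $\R\times(-\frac72N,0]$. Thus the limit of $\tilde h$ is a smooth solution of \eqref{eq:hyper} on $\R\times[-3,0]$, with $\gamma=\frac12c_1c_3N^{-3}\leq\gamma_0$. It has polynomial growth, and it inherits \eqref{eq:bounds} and \eqref{eq:bad}. This contradicts Proposition~\ref{th:exclusion}.

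We may therefore fix $K$ and $\mu_0$ so that \eqref{eq:lower} always passes from $2\mu$ to $\mu$.

\step{4}{Starting the induction}
By \eqref{eq:system} and \eqref{eq:apriori}, $|\del_tH_{\mu_0}|\leq C\eps$. So for $\mu=\mu_0$,
\[ S_{2\tau}H(t-\tau)\leq S_\tau H(t-\tau)\leq S_\tau H(t)+C\eps\tau . \]
This implies \eqref{eq:lower} at $\mu_0$ once $\eps$ is small.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

From now on $N$, $K$ and $\mu_0$ are fixed, constants may depend on them, and $\eps$ is small. Three lemmas remain. The first combines the two Hopf--Lax inequalities, the second turns them into a bound on slopes, and the third improves the assumption \eqref{eq:apriori}.

\begin{lemma}\label{th:twosided}
Let $\mu$ be a dyadic scale and $\sigma\geq\tau_\mu$. If $6\tau_\mu\leq s\leq t$, then
\begin{equation}\label{eq:two1}
\norm{S_\sigma H_\mu(t)-S_{\sigma+t-s}H_\mu(s)}_\infty\leq C\mu^2+C\mu^6(t-s).
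\end{equation}
If $t\geq9\sigma$, then
\begin{equation}\label{eq:two2}
\norm{S_\sigma H_\mu(t)-S_{4\sigma}H_\mu(t-3\sigma)}_\infty\leq C\mu^2+C\eps^6\sigma .
\end{equation}
\end{lemma}

\begin{proof}
The upper bound in \eqref{eq:two1} follows from \eqref{eq:upper}. For the lower bound, iterate \eqref{eq:lower} backwards from $t$ to a time $s'\in(s-\tau_\mu,s]$, and then apply \eqref{eq:upper} between $s'$ and $s$.

Next we compare two consecutive scales at a time $t\geq6\tau_\mu$. By \eqref{eq:jensen} and \eqref{eq:doubling},
\[ S_\sigma H_{\mu/2}(t)\geq S_\sigma H_\mu(t)-C\mu^2 . \]
The same two facts and \eqref{eq:upper} give $H_{\mu/2}(t)\leq S_{\tau_\mu}H_\mu(t-\tau_\mu)+C\mu^2$. Applying $S_\sigma$ and then \eqref{eq:lower}, we conclude that
\begin{equation}\label{eq:scales}
\norm{S_\sigma H_{\mu/2}(t)-S_\sigma H_\mu(t)}_\infty\leq C\mu^2 .
\end{equation}

Now let $t\geq9\sigma$, and let $\mu_*\leq\mu$ be the smallest dyadic scale with $\tau_{\mu_*}\leq\sigma$. Summing \eqref{eq:scales} over scales, we may replace $H_\mu$ by $H_{\mu_*}$ in both terms of \eqref{eq:two2} at a cost $C\mu^2$. Either $\mu_*<2K\eps$ or $\sigma<16\tau_{\mu_*}$. In both cases $\mu_*^6\sigma\leq C\eps^6\sigma+C\mu^2$, so \eqref{eq:two2} follows from \eqref{eq:two1} at the scale $\mu_*$.
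\end{proof}

\begin{lemma}[Slope Lemma]\label{th:slope}
Let $\mu$ be a dyadic scale, $\tau=\tau_\mu$ and $H=H_\mu$. For $6\tau\leq t\leq T$,
\[ \Lip S_{2\tau}H(t)\leq\Lip H(6\tau)+C\mu^3+C\eps^3\big(\Theta(T)+\log(2+U\mu^{-3})\big). \]
\end{lemma}

\begin{proof}
We use the following property of continuous functions $f$:
\begin{equation}\label{eq:regularize}
|f(x)-f(y)|\leq\lambda|x-y|+e\ \text{ for all }x,y\quad\Longrightarrow\quad\Lip S_\sigma f\leq\lambda+\sqrt{2e/\sigma}.
\end{equation}
Indeed, let $y$ be a minimizer for $S_\sigma f(x)$. Then $p=(x-y)/\sigma$ is a supergradient at $x$ of the semiconcave function $S_\sigma f$. Comparing $y$ with $y+z\operatorname{sgn}p$ gives $|p|z\leq\lambda z+e+z^2/(2\sigma)$ for all $z>0$. Optimizing in $z$ proves \eqref{eq:regularize}.

Set $\sigma_j=2^j\tau$, $t_0=t$, $t_{j+1}=t_j-3\sigma_j$, and $\lambda_j=\Lip S_{2\sigma_j}H(t_j)$. Let $J$ be the first index for which
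\[ t_J<9\sigma_J\qquad\text{or}\qquad\sigma_J\geq UL\mu^{-6}, \]
where the second condition is omitted if $L=\infty$. Note that $t_J\geq6\tau$.

For $j<J$, \eqref{eq:two2} says that $S_{\sigma_j}H(t_j)$ is within $C\mu^2+C\eps^6\sigma_j$ of a function with Lipschitz constant $\lambda_{j+1}$. Applying $S_{\sigma_j}$ once more, and using \eqref{eq:regularize},
\[ \lambda_j\leq\lambda_{j+1}+C\mu\sigma_j^{-1/2}+C\eps^3 . \]
Hence $\lambda_0\leq\lambda_J+C\mu^3+C\eps^3J$.

We claim that $\lambda_J\leq\Lip H(6\tau)+C\mu^3$. If $t_J<9\sigma_J$, then by \eqref{eq:two1} the function $S_{\sigma_J}H(t_J)$ is within $C\mu^6\sigma_J$ of $S_{\sigma_J+t_J-6\tau}H(6\tau)$, and \eqref{eq:regularize} gives the claim. In the other case $L$ is finite. The mean $\bar k$ of $u$ over a period is conserved, so $|\bar k|\leq\Lip H(6\tau)$. The periodic function $H-\bar kx$ has oscillation at most $UL$. Thus \eqref{eq:regularize} gives $\lambda_J\leq|\bar k|+\sqrt{UL/\sigma_J}\leq|\bar k|+\mu^3$, as claimed.

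Finally, if $J\geq1$ then $2^{J-1}\tau\leq\min\{T,UL\mu^{-6}\}$. Therefore
\[ J\leq C\big(\Theta(T)+\log(\mu/\eps)+\log(2+U\mu^{-3})\big). \]
Since $\eps^3\log(\mu/\eps)\leq\mu^3$, the lemma follows.
\end{proof}

We apply the Slope Lemma at a scale where $\mu^3$ is a small fraction of $U$. It then shows that the solution is everywhere much smaller than $U$, unless $U$ is already of the size claimed in the theorem.

\begin{lemma}\label{th:improve}
Under assumption \eqref{eq:apriori}, $U\leq C(\delta+\eps^3\Theta(T))$.
\end{lemma}

\begin{proof}
Let $\eta\in(0,1)$ be a small constant to be chosen, and suppose that
\[ U\geq M_\eta\big(\delta+\eps^3\Theta(T)\big), \]
where $M_\eta$ is large depending on $\eta$. Constants without a subscript are independent of $\eta$. Since $M_\eta\eps^3\log2\leq U\leq\eps\leq\mu_0^3$, there is a dyadic scale $\mu$ with $\eta U/8<\mu^3\leq\eta U$. Write $\tau$, $R$, $H$ for the associated objects.

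\step{1}{Times $t\leq9\tau$}
The derivative $W_x$ solves a linear equation with bounded zeroth order coefficients, so $\norm{W_x(t)}_\infty\leq Ce^{Ct}\delta$. This gives $|u|+|w|\leq C\delta$ for $t\leq\mu_0^{-4}$.

For $\mu_0^{-4}\leq t\leq9\tau$, the number $\mu'=\max\{U^{1/3},t^{-1/4}\}$ is admissible, and $(\mu')^4t\leq C\eta^{-4/3}$. Lemma~\ref{th:pointwise} gives $u^2+w^2\leq C_\eta U\delta$. If $M_\eta$ is large, it follows that
\[ \norm{u(t)}_\infty+\norm{w(t)}_\infty\leq\eta U\qquad\text{for }t\leq\min\{9\tau,T\}. \]

\step{2}{Times $t\geq9\tau$}
By Step 1, $\Lip H(6\tau)\leq8\mu^3$. For $M_\eta$ large, the Slope Lemma then shows that $\Gamma(s):=S_{2\tau}H(s)$ has Lipschitz constant at most $C\mu^3$ for all $s\geq6\tau$. In particular $S_{3\tau}\Gamma(s)\geq\Gamma(s)-C\mu^2$. Using \eqref{eq:two1}, this inequality, and \eqref{eq:upper} in turn, we get
\[ H(t)\geq\Gamma(t)\geq S_{3\tau}\Gamma(t-3\tau)-C\mu^2\geq\Gamma(t-3\tau)-C\mu^2\geq H(t-\tau)-C\mu^2 . \]
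So \eqref{eq:coercive} with $k=0$ gives $\int_{t-\tau}^t\rho_R*(u^2+w^2)\leq C\mu^2$ at every point. Lemma~\ref{th:local} now applies with $B\leq C$, and yields
\[ \int_{|x-x_0|\leq1/\mu}(u^2+w^2)(x,t)\,dx\leq C\mu^5\qquad\text{for all }x_0 . \]
With $\mu'=U^{1/3}\geq\mu$, this gives $m_{\mu'}(t)^2\leq C\mu'\mu^5\leq C\eta^{5/3}U^2$. By Lemma~\ref{th:pointwise},
\[ \norm{u(t)}_\infty+\norm{w(t)}_\infty\leq C\eta^{5/12}U . \]

\step{3}{The modulus}
By \eqref{eq:system}, $a_t=c_2a_{xx}-2a-c_3u_x+O(U^2)$. In Duhamel's formula we move the derivative of $u$ onto the heat kernel. As $t^{-1/2}e^{-2t}$ is integrable, we get $\sup|a|\leq C\delta+C\sup|u|+CU^2$. Altogether,
\[ U\leq C\eta^{5/12}U+C\delta+C\eps U . \]
Choose $\eta$ small, then $M_\eta$ large, and take $\eps$ small. The right side is then at most $3U/4$, which is impossible because $U>0$.
\end{proof}

It remains to remove the assumption \eqref{eq:apriori}.

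\begin{proof}[Proof of Theorem~\ref{th:main}]
By the standard local theory for semilinear parabolic equations, \eqref{eq:cgl} has a unique bounded solution for a short time, and it continues as long as it stays bounded. Moreover $W$ is continuous in time with values in $L^\infty$, and so is $W_x$ for $t>0$. For small $t$ we have $\norm{W_x(t)}_\infty\leq C\delta$. If $c$ is small, \eqref{eq:apriori} therefore holds on some initial time interval.

Whenever \eqref{eq:apriori} holds on $[0,T]$ and $\Theta(T)\leq c\eps^{-2}$, Lemma~\ref{th:improve} gives
\[ U\leq C\big(\delta+\eps^3\Theta(T)\big)\leq2Cc\eps\leq\eps/2 . \]
By continuity, \eqref{eq:apriori} holds for every $T$ with $\Theta(T)\leq c\eps^{-2}$, and \eqref{eq:main} follows. The condition on $\Theta(T)$ is satisfied if $\min\{T,L\}\leq\exp(c\eps^{-2})$. This proves both assertions about defects.

Now assume $L\leq\exp(c\eps^{-2})$, so that \eqref{eq:apriori} holds for all $T$. The mean of $u$ is $k=2\pi n\kappa/L$, and $|k|\leq\eps$. In the frame of speed $k$, the function $g$ is periodic. Let $\mu<2K\eps$ be the smallest dyadic scale, and $\bar g=\rho_{R_\mu}*g$. The Hopf--Lax semigroup preserves the minimum of a periodic function, so \eqref{eq:two1} gives
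\[ \min\bar g(T)\geq\min\bar g(6\tau_\mu)-C\eps^2-C\eps^6T . \]
Average \eqref{eq:coercive}, on the time interval $[0,T]$, over one period. Dividing by $T$, we obtain
\[ \limsup_{T\to\infty}\frac1{TL}\int_0^T\!\!\int_0^L(v^2+w^2)\leq C\eps^6 . \]
Since $W_x/W-2\pi in/L=w+i(v/\kappa+\beta w)$, this is \eqref{eq:mean}.
\end{proof}

\end{document}
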